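\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EPsi}{\widetilde{\Psi}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}
\parskip 5pt

\title[The Eichler Integral Formula for the Spherical Seifert Manifolds]
{On the Eichler Integral Formula for the Quantum Invariants of the
Spherical Seifert Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lawrence--Zagier and Hikami which
expresses the SU(2) Witten--Reshetikhin--Turaev invariant of $S^3/\Gamma$,
for a binary polyhedral group $\Gamma$, through Eichler integrals of
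modular forms with weight $3/2$. One computation with finite sums, starting
from the definition of the invariant, covers every $\Gamma$ and every
level. The exact asymptotic expansions follow as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

The Witten--Reshetikhin--Turaev (WRT) invariant $\tau_N(\mathcal{M})$ of a
3-manifold~\cite{Witten,RT} is defined separately for each integer $N\geq2$,
and its behavior for large $N$ is hard to see from the definition. Lawrence
and Zagier~\cite{LZ} found that for the Poincar\'e sphere it is a boundary
value of a single $q$-series, the Eichler integral of a modular form with
weight $3/2$. Hikami extended this to the Brieskorn homology
spheres~\cite{HBries}, and then to the spherical Seifert
manifolds~\cite{HSph}.

This article is concerned with the last result. Let $(p_1,p_2,p_3)$ be one of
the triples in Table~\ref{tab}, and let $\mathcal{M}=M(p_1,p_2,p_3)$ be the
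Seifert manifold with invariants $(-1;(p_1,1),(p_2,1),(p_3,1))$. It is given
by surgery on the link $\mathcal{L}$ formed by an unknot with framing $1$
and three of its meridians with framings $p_1$, $p_2$, $p_3$. These are the
quotients $S^3/\Gamma$ of types $E_6$, $E_7$, $E_8$, and $D_{K+2}$. We define
$P$, $\delta$, and $a_0,\dots,a_3$ by
\begin{equation}\label{data}
  \frac1P=\sum_{j=1}^3\frac1{p_j}-1,\qquad
  4\delta=\sum_{j=1}^3p_j-6+\frac1P,\qquad
  a_0=1,\quad a_j=\frac{2P}{p_j}-1 .
\end{equation}
Here $P$ and $a_j$ are integers with $0<a_j<P$. Writing
$\zeta^x=\E^{2\pi\I x/N}$, the five formulae of Ref.~\citen{HSph}
(Props.~2, 4, 6, and the two cases of Prop.~8) can be put together as
\begin{equation}\label{main}
  \zeta^{\delta}\,(\zeta-1)\,\tau_N(\mathcal{M})
  =w_0\,\zeta^{\frac1{4P}}
  -\frac12\sum_{j=0}^3w_j\,\EPsi_P^{(a_j)}(1/N),
\end{equation}
where $\EPsi_P^{(a)}$ is the Eichler integral~\eqref{Eichler} and the
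coefficients $w_j$ are in Table~\ref{tab}.

\begin{table}[htbp]
  \centering
  \renewcommand{\arraystretch}{1.7}
  $\begin{array}{c||c|c|c|l}
    (p_1,p_2,p_3)&P&\delta&a_0,a_1,a_2,a_3&\text{coefficients}\\
    \hline\hline
    (2,3,3)&6&\frac{13}{24}&1,5,3,3&
      w_0=w_1=(1+2\,\E^{2\pi\I N/3})/\sqrt3\\[-2mm]
    &&&&w_2=w_3=(1-\E^{2\pi\I N/3})/\sqrt3\\ \hline
    (2,3,4)&12&\frac{37}{48}&1,11,7,5&w_j=(1+(-1)^N)/\sqrt2\\ \hline
    (2,3,5)&30&\frac{121}{120}&1,29,19,11&w_j=1\\ \hline
    (2,2,K)&K&\frac{(K-1)^2}{4K}&1,K-1,K-1,1&
      w_0=w_3=1+\omega\\[-2mm]
    &&&&w_1=w_2=1+(-1)^K\omega
  \end{array}$
  \medskip
  \caption{Data for~\eqref{main}. In the last row $K\geq2$ and
  $\omega=\I^{(K-2)N}$.}
  \label{tab}
\end{table}

The obstacle in proving~\eqref{main} is that the surgery formula has a
denominator $\sin(\pi k/N)$, and omits the colors $k$ where it vanishes.
Ref.~\citen{HSph} begins with the formula of Lawrence and
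Rozansky~\cite{LR} and reduces it to a single sum. The denominator is then
expanded in a damped infinite series, the omitted terms are checked to
cancel, and after Gauss reciprocity and a passage to the limit the result is
regrouped into Eichler integrals. This is done separately for $E_6$, $E_7$,
even $K$, and odd $K$, while $E_8$ is taken from Refs.~\citen{LZ,HBries}.

Later works treat the Seifert homology spheres~\cite{AM,FIMT}, further
rational homology spheres~\cite{HDec}, and other roots of unity~\cite{PS}.
Gukov, Pei, Putrov, and Vafa~\cite{GPPV} proposed a formula of this kind for
all negative definite plumbings, a class which contains our manifolds.
Y.~Murakami~\cite{Mur} proved it by an Euler--Maclaurin expansion in several
variables together with an induction on trees which removes the poles. To
get~\eqref{main} from his theorem one also has to evaluate the $q$-series of
Ref.~\citen{GPPV} (see Refs.~\citen{CCFGH,GKS}).

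Our aim is to prove~\eqref{main} in all cases at once, with no
regularization of the surgery sum. We use the identity
\begin{equation}\label{saw}
  \frac1{z-z^{-1}}=\frac1N\sum_{m=0}^{N-1}(m+c)\,z^{2m+1}
  \qquad\text{for $z^{2N}=1$, $z^2\neq1$,}
\end{equation}
in which the constant $c$ is \emph{arbitrary}. The surgery sum splits into
eight terms, and we take a separate $c$ for each of them. With the right
choice, the weights $(m+c)/N$ are exactly those in the limiting value of the
Eichler integral, and the omitted colors contribute zero. What is left is a
complete Gauss sum.

This choice of constants is our contribution; the other ingredients are
known. Identity~\eqref{saw} is a form of Eisenstein's finite Fourier series
for the sawtooth function (see Ref.~\citen{RG}). Labeling the eight terms by
sign vectors follows Ref.~\citen{HBries}. Applying reciprocity to the whole
linking matrix, which gives the coefficients as sums over
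$H_1(\mathcal{M};\Z)$, follows Ref.~\citen{GPPV}.

Section~\ref{sec:pre} collects what we need on Eichler integrals and Gauss
sums, and Section~\ref{sec:WRT} writes out the definition of
$\tau_N(\mathcal{M})$. In Section~\ref{sec:main} we prove~\eqref{main} and
deduce the asymptotic expansions. Section~\ref{sec:end} contains some
remarks.

\section{Preliminaries}\label{sec:pre}

We fix $N\geq2$, and for real $x$ we write
\[
  \ee(x)=\E^{2\pi\I x},\qquad \zeta^x=\ee(x/N),\qquad
  \{x\}=\zeta^{x/2}-\zeta^{-x/2}.
\]
For integers $0<a<P$, let $\psi_{2P}^{(a)}(n)$ be $\pm1$ when
$n\equiv\pm a\pmod{2P}$, and $0$ otherwise. The Eichler integral of the
weight $3/2$ theta series $\sum_{n\geq0}n\,\psi_{2P}^{(a)}(n)\,q^{n^2/4P}$
is~\cite{LZ,HLink}
\begin{equation}\label{Eichler}
  \EPsi_P^{(a)}(\tau)=\sum_{n=0}^\infty\psi_{2P}^{(a)}(n)\,q^{\frac{n^2}{4P}},
  \qquad q^x=\E^{2\pi\I\tau x},\quad \operatorname{Im}\tau>0,
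\end{equation}
and $\EPsi_P^{(a)}(1/N)$ means its limit as $\tau$ tends vertically to $1/N$.

For any integer $r$ we introduce the finite sum
\begin{equation}\label{U}
  U(r)=-\sum_{m=0}^{N-1}\frac{2Pm+r}{2PN}\,\zeta^{\frac{(2Pm+r)^2}{4P}} .
\end{equation}
As $\zeta^{n^2/4P}$ has period $2PN$ in $n$, telescoping gives
\begin{equation}\label{shift}
  U(r)-U(r+2P)=\zeta^{\frac{r^2}{4P}} .
\end{equation}
The limiting value of~\eqref{Eichler} is well known, and we include a proof.

\begin{prop}[\cite{LZ,HLink}]\label{prop:limit}
  We have $\EPsi_P^{(a)}(1/N)=U(a)-U(2P-a)$.
\end{prop}

\begin{proof}
  The function $C(n)=\psi_{2P}^{(a)}(n)\,\zeta^{n^2/4P}$ is odd with period
  $T=2PN$, so its sum over a period is zero. Hence
  $S(x)=\sum_{0\leq n\leq x}C(n)$ has period $T$, and its mean value is
  \[
    \overline{S}=\sum_{n=0}^{T-1}\frac{T-n}{T}\,C(n)
    =-\sum_{n=0}^{T-1}\frac nT\,C(n)=U(a)-U(2P-a).
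  \]
  By partial summation
  $\sum_{n\geq0}C(n)\,\E^{-t^2n^2}=\int_0^\infty S(x/t)\,2x\,\E^{-x^2}\,dx$
  for $t>0$. Since $S-\overline{S}$ has a bounded primitive, an integration
  by parts shows that this is $\overline{S}+O(t)$.
\end{proof}

We also use the classical reciprocity formula for Gauss sums, in its matrix
form~\cite[Theorem~1]{DT} (see also Ref.~\citen{Jeffrey}). Let $B$ be a
nonsingular symmetric integer $n\times n$ matrix with signature $\sigma$,
and set $H=\Z^n/B\Z^n$ and $\lambda(u,v)=-{}^tu\,B^{-1}v$. Then for
$v\in\Z^n$
\begin{equation}\label{recip}
  G(v):=\sum_{x\in(\Z/2N\Z)^n}\zeta^{\frac14{}^txBx+\frac12{}^tvx}
  =(2N)^{\frac n2}\,\ee(\sigma/8)\,w(v)\,\zeta^{\frac14\lambda(v,v)},
\end{equation}
where
\begin{equation}\label{w}
  w(v)=\frac1{\sqrt{|H|}}\sum_{h\in H}\ee\bigl(N\lambda(h,h)+\lambda(h,v)\bigr).
\end{equation}
Note that $w(v)$ depends only on the class of $v$ in $H$, and that
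$w(-v)=w(v)$.

\section{Witten--Reshetikhin--Turaev Invariant}\label{sec:WRT}

Put $[k]=\{k\}/\{1\}$. If $\mathcal{M}$ is given by surgery on a framed link
with $n$ components, whose linking matrix has signature $\sigma$, then by
definition~\cite{RT,KM}
\begin{equation}\label{RT}
  \tau_N(\mathcal{M})=\left(\frac{\{1\}}{\I\sqrt{2N}}\right)^{n}
  \ee\left(-\frac{3(N-2)}{8N}\,\sigma\right)
  \sum_{\vec k\in\{1,\dots,N-1\}^n}J_{\vec k}\,\prod_i[k_i].
\end{equation}
The colored Jones polynomial $J$ is $[k]$ for the unknot and $[kl]$ for the
Hopf link, and a framing $f$ on a component of color $k$ multiplies it by
$\zeta^{f(k^2-1)/4}$. For a connected sum along color $k$, it is the product
divided by $[k]$. Our link $\mathcal{L}$ is a connected sum of three Hopf
links, so
\[
  J_{\vec k}=\frac{\zeta^{(k_0^2-1)/4}}{[k_0]^2}
  \prod_{j=1}^3\zeta^{p_j(k_j^2-1)/4}\,[k_0k_j],
  \qquad
  B=\begin{pmatrix}1&1&1&1\\1&p_1&0&0\\1&0&p_2&0\\1&0&0&p_3\end{pmatrix},
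\]
where $B$ is the linking matrix. The Schur complement of the diagonal block
$(p_1,p_2,p_3)$ is $1-\sum_j1/p_j=-1/P$. Therefore $\sigma=2$, the group
$H=H_1(\mathcal{M};\Z)$ has order $p_1p_2p_3/P$, and
\begin{equation}\label{lambda}
  \lambda(u,v)=P\Bigl(u_0-\sum_{j=1}^3\frac{u_j}{p_j}\Bigr)
  \Bigl(v_0-\sum_{j=1}^3\frac{v_j}{p_j}\Bigr)-\sum_{j=1}^3\frac{u_jv_j}{p_j}.
\end{equation}
We denote the standard basis of $\Z^4$ by $\mu_0,\dots,\mu_3$. The images of
the integer vectors $(1,0,0,0)$ and $(-2P,2P/p_1,2P/p_2,2P/p_3)$ under $B$
give two relations in $H$,
\begin{equation}\label{rel}
  \mu_0+\mu_1+\mu_2+\mu_3=0,\qquad 2\mu_0=0 .
\end{equation}

\begin{prop}\label{prop:surgery}
  Let $g_j(k)=\sum_{l\bmod 2N}\zeta^{p_jl^2/4+kl/2}$, which is an even
  function of $k\in\Z$ with period $2N$. Then
  \begin{equation}\label{surgery}
    \{1\}\,\tau_N(\mathcal{M})=\frac{\I\,\zeta^{(5-p_1-p_2-p_3)/4}}{8N^2}
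    \sum_{\substack{k\bmod 2N\\ N\nmid k}}\frac{\zeta^{k^2/4}}{\{k\}}
    \prod_{j=1}^3\bigl(g_j(k+1)-g_j(k-1)\bigr).
  \end{equation}
\end{prop}

\begin{proof}
  The factor in front of the sum in~\eqref{RT} is
  $\I\,\zeta^{3/2}\{1\}^4/(4N^2)$. With $k=k_0$ the summand is
  \[
    \frac{\zeta^{-(1+p_1+p_2+p_3)/4}}{\{1\}^5}\cdot\frac{\zeta^{k^2/4}}{\{k\}}
    \prod_{j=1}^3\zeta^{p_jk_j^2/4}\{k_j\}\{kk_j\}.
  \]
  As $\{l\}$ is odd and vanishes at $l=0,N$, the sum over $l=k_j$ is
  \[
    \sum_{l=1}^{N-1}\zeta^{p_jl^2/4}\{l\}\{kl\}
    =\sum_{l\bmod2N}\zeta^{p_jl^2/4+kl/2}\{l\}=g_j(k+1)-g_j(k-1).
  \]
  The resulting function of $k$ is even with period $2N$, so its sum over
  $0<k<N$ is half of the sum in~\eqref{surgery}.
\end{proof}

\section{WRT Invariant and the Eichler Integrals}\label{sec:main}

\subsection{A formula for all cases}

For $\eps=(\eps_1,\eps_2,\eps_3)\in\{\pm1\}^3$ we set
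\[
  r_\eps=P\Bigl(1-\sum_{j=1}^3\frac{\eps_j}{p_j}\Bigr)\in\Z .
\]
The next identity removes from~\eqref{surgery} both the denominator and the
condition $N\nmid k$.

\begin{prop}\label{prop:key}
  For $k\in\Z$, the sum
  \begin{equation}\label{key}
    \sum_{\eps}\eps_1\eps_2\eps_3\sum_{m=0}^{N-1}\frac{2Pm+r_\eps}{2PN}\,
    \zeta^{(2m+1)k/2}\prod_{j=1}^3g_j(k+\eps_j)
  \end{equation}
  equals $\{k\}^{-1}\prod_j\bigl(g_j(k+1)-g_j(k-1)\bigr)$ if $N\nmid k$, and
  vanishes if $N\mid k$.
\end{prop}

\begin{proof}
  An $N$-th root of unity $y\neq1$ satisfies $\sum_{m=0}^{N-1}y^m=0$ and
  $(y-1)\sum_{m=0}^{N-1}m\,y^m=N$. Taking $y=z^2$ proves~\eqref{saw}. So for
  $N\nmid k$ the sum over $m$ in~\eqref{key} gives the factor $1/\{k\}$ for
  every $\eps$, and the sum over $\eps$ factorizes as claimed.

  If $N\mid k$, then $k-1\equiv-(k+1)\pmod{2N}$, so $g_j(k+\eps_j)$ does not
  depend on $\eps_j$. The summand is then $\eps_1\eps_2\eps_3$ times a
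  polynomial in $\eps$ of degree at most one, and its sum over $\eps$ is zero.
\end{proof}

\begin{theorem}[\cite{LZ,HSph}]\label{thm}
  Formula~\eqref{main} holds for every manifold in Table~\ref{tab} and every
  $N\geq2$. The coefficients are $w_j=w(2\mu_j)$, and they take the values
  given in the table.
\end{theorem}

\begin{proof}
  For our matrix $B$, the Gauss sum in~\eqref{recip} is
  \[
    G(v)=\sum_{k\bmod2N}\zeta^{k^2/4+v_0k/2}\prod_{j=1}^3g_j(k+v_j).
  \]
  By Prop.~\ref{prop:key}, the sum in~\eqref{surgery} is therefore
  \begin{equation}\label{complete}
    \sum_\eps\eps_1\eps_2\eps_3\sum_{m=0}^{N-1}\frac{2Pm+r_\eps}{2PN}\,
    G(2m+1,\eps).
  \end{equation}
  From~\eqref{recip}, \eqref{lambda}, and the relation $2\mu_0=0$, we have
  \[
    G(2m+1,\eps)=4N^2\,\I\;w(1,\eps)\;\zeta^{-\frac14\left(1+\frac1P\right)}\,
    \zeta^{\frac{(2Pm+r_\eps)^2}{4P}} .
  \]
  Thus the sum over $m$ in~\eqref{complete} is a multiple of the one
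  in~\eqref{U}, and~\eqref{surgery} becomes
  \begin{equation}\label{eight}
    \zeta^\delta\,(\zeta-1)\,\tau_N(\mathcal{M})
    =\frac12\sum_\eps\eps_1\eps_2\eps_3\,w(1,\eps)\,U(r_\eps).
  \end{equation}

  We pair $\eps$ with $-\eps$, noting that $r_{-\eps}=2P-r_\eps$ and
  $w(1,-\eps)=w(-1,\eps)=w(1,\eps)$. If $\eps_j$ is the only negative entry
  of $\eps$, then $r_\eps=a_j$, and $(1,\eps)=-2\mu_j$ in $H$ by~\eqref{rel}.
  By Prop.~\ref{prop:limit} this pair contributes to the sum
  in~\eqref{eight}
  \[
    -w_j\bigl(U(a_j)-U(2P-a_j)\bigr)=-w_j\,\EPsi_P^{(a_j)}(1/N).
  \]
  If $\eps=(1,1,1)$, then $r_\eps=-1$, and $(1,\eps)=0=2\mu_0$ in $H$.
  By~\eqref{shift} with $r=\pm1$, this last pair contributes
  \[
    w_0\bigl(U(-1)-U(2P+1)\bigr)
    =w_0\bigl(2\zeta^{\frac1{4P}}-\EPsi_P^{(1)}(1/N)\bigr).
  \]
  This proves~\eqref{main}. Each $w_j$ is a sum~\eqref{w} of at most four
  terms, which we write out in the next two subsections using
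  $\lambda(\mu_i,\mu_j)=P/(p_ip_j)-\delta_{ij}/p_j$ for $1\leq i,j\leq3$.
\end{proof}

\subsection{$M(2,3,3)$, $M(2,3,4)$, and $M(2,3,5)$}

Let $d=6-p_3$. Then $P=6p_3/d$ and $|H|=d$, and $\lambda(\mu_3,\mu_j)$ is
$3/d$, $2/d$, $1/d$ for $j=1,2,3$. The last value shows that $\mu_3$
generates $H$, so
\[
  w_j=\frac1{\sqrt d}\sum_{h\bmod d}\ee\Bigl(\frac{Nh^2+c_jh}{d}\Bigr),
  \qquad(c_0,c_1,c_2,c_3)=(0,6,4,2).
\]
For $d=3,2,1$ these are the first three rows of Table~\ref{tab}.

\subsection{$M(2,2,K)$}

Here $P=K$, $|H|=4$, and
\[
  \bigl(\lambda(\mu_i,\mu_j)\bigr)_{1\leq i,j\leq3}
  =\frac14\begin{pmatrix}K-2&K&2\\K&K-2&2\\2&2&0\end{pmatrix}.
\]
Modulo $1$ the rows are distinct and nonzero, so $H=\{0,\mu_1,\mu_2,\mu_3\}$.
Hence $w_0=w_3=1+\omega$ and $w_1=w_2=1+(-1)^K\omega$ with
$\omega=\I^{(K-2)N}$, which is the last row. The two formulae of
Ref.~\citen{HSph} result from writing $\omega=(-1)^{N(1+K/2)}$ for even $K$,
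and $\omega=\E^{-\pi\I KN/2}$ for odd $K$.

\subsection{Asymptotic expansion}

As in Ref.~\citen{HSph}, the behavior for $N\to\infty$ now follows from the
known transformation law of the Eichler integral~\cite{LZ,HLink},
\begin{multline}\label{nearly}
  \EPsi_P^{(a)}(1/N)\simeq-\sqrt{\frac N\I}\sqrt{\frac2P}\,
  \sum_{b=1}^{P-1}\Bigl(1-\frac bP\Bigr)\sin\Bigl(\frac{\pi ab}{P}\Bigr)\,
  \ee\Bigl(-\frac{Nb^2}{4P}\Bigr)\\
  +\sum_{k=0}^\infty\frac{L(-2k,\psi_{2P}^{(a)})}{k!}
  \Bigl(\frac{\pi\I}{2PN}\Bigr)^k,
\end{multline}
where $\sum_kL(-2k,\psi_{2P}^{(a)})\,z^{2k}/(2k)!=\sinh((P-a)z)/\sinh(Pz)$.

\begin{coro}[\cite{LZ,HSph}]
  As $N\to\infty$ we have
  \[
    \zeta^\delta(\zeta-1)\,\tau_N(\mathcal{M})\simeq
    \sqrt{\frac N\I}\,A_N+w_0\,\zeta^{\frac1{4P}}
    -\frac12\sum_{k=0}^\infty\sum_{j=0}^3w_j\,
    \frac{L(-2k,\psi_{2P}^{(a_j)})}{k!}\Bigl(\frac{\pi\I}{2PN}\Bigr)^k,
  \]
  where
  \[
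    A_N=\begin{cases}
      \ee\bigl(-\frac N{24}\bigr)&\text{for $M(2,3,3)$,}\\[1mm]
      \frac{1+(-1)^N}{\sqrt2}\,\ee\bigl(-\frac N{48}\bigr)
        &\text{for $M(2,3,4)$,}\\[1mm]
      \frac2{\sqrt5}\Bigl(\sin\bigl(\frac\pi5\bigr)\,\ee\bigl(-\frac N{120}\bigr)
        +\sin\bigl(\frac{2\pi}5\bigr)\,\ee\bigl(-\frac{49N}{120}\bigr)\Bigr)
        &\text{for $M(2,3,5)$,}\\[1mm]
      \sqrt{\frac8K}\,\sum_{0<b<K,\ b\text{ odd}}\,
        \sin\bigl(\frac{\pi b}K\bigr)\,\ee\bigl(-\frac{Nb^2}{4K}\bigr)
        &\text{for $M(2,2,K)$.}
    \end{cases}
  \]
\end{coro}

\begin{proof}
  The $w_j$ are bounded in $N$. Inserting~\eqref{nearly} into~\eqref{main}
  gives the expansion with
  \[
    A_N=\frac1{\sqrt{2P}}\sum_{b=1}^{P-1}\Bigl(1-\frac bP\Bigr)f(b),\qquad
    f(b)=\ee\Bigl(-\frac{Nb^2}{4P}\Bigr)\sum_{j=0}^3w_j\sin\frac{\pi a_jb}P .
  \]
  We read off $f$ from Table~\ref{tab}; the values not listed are zero.
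  \begin{itemize}
  \item For $M(2,3,3)$, $f(1)=f(5)=\frac12f(3)=\sqrt3\,\ee(-N/24)$.
  \item For $M(2,3,4)$ the sum over $j$ is
    $4w_0\sin\frac{\pi b}2\cos\frac{\pi b}4\cos\frac{\pi b}6$, and $w_0=0$
    for odd $N$. So $f(b)=\sqrt6\,w_0\,\ee(-N/48)$ for $b=1,5,7,11$.
  \item For $M(2,3,5)$ the sum over $j$ is
    $4\sin\frac{\pi b}2\cos\frac{\pi b}6\cos\frac{3\pi b}{10}$. So $f(b)$ is
    $2\sqrt3\sin(\pi/5)\,\ee(-N/120)$ for $b=1,11,19,29$, and
    $2\sqrt3\sin(2\pi/5)\,\ee(-49N/120)$ for $b=7,13,17,23$.
  \item For $M(2,2,K)$ we have $f(b)=F(b)+F(K-b)$ with
    \[
      F(b)=2\bigl(1-(-1)^b\bigr)\sin(\pi b/K)\,\ee(-Nb^2/4K),
    \]
    because $\omega\,\ee(-Nb^2/4K)=\ee(-N(K-b)^2/4K)$ when $K-b$ is odd.
  \end{itemize}
  In each case $f(P-b)=f(b)$. Hence $A_N=(8P)^{-1/2}\sum_bf(b)$, which is the
  stated value.
\end{proof}

In particular Witten's partition function
$Z_{N-2}=\sqrt{2/N}\,\sin(\pi/N)\,\tau_N$ equals
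$2^{-1/2}\,\E^{-3\pi\I/4}A_N+O(N^{-1/2})$. This is the leading term which is
compared in Ref.~\citen{HSph} with the Chern--Simons invariants and the
Reidemeister torsions.

\section{Conclusions and Discussions}\label{sec:end}

We have derived Theorem~\ref{thm} from the definition of $\tau_N$ with one
application of Gauss reciprocity. The only limit in its proof is the one which
defines $\EPsi_P^{(a)}(1/N)$. Rational surgery and Dedekind sums are not
needed, and the types of $\Gamma$ are distinguished only when the elements
of $H$ are listed.

The uniform formula also shows where the numbers in Ref.~\citen{HSph} come
from. The coefficients are Gauss sums of the linking pairing $\lambda\bmod1$.
This accounts for the decomposition which is attributed there to Habiro, and
which is developed in Refs.~\citen{HDec,GPPV}. The integer $2P$ is the order
of the rotation group $\Gamma/\{\pm1\}$, and $a_1+1$, $a_2+1$, $a_3+1$ count
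the edges, faces, and vertices of the tetrahedron, the octahedron, the
icosahedron, or the sphere divided into $K$ lunes. Euler's polyhedron formula
is then the reason both for $2\mu_0=0$ and for $r_{(1,1,1)}=-1$, and the
latter produces the extra term $w_0\,\zeta^{1/4P}$. The polyhedral equations
satisfied by the weight $3/2$ forms themselves~\cite[Section~5]{HSph} are
independent of Theorem~\ref{thm}, and we have not revisited them.

\end{document}
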